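\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\op}{\mathrm{op}}

\begin{document}

\begin{center}
{\Large\textbf{Optimal rates for the reduction of Gaussian polynomial variations to the quadratic case}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Abstract:} Let $X$ be a Gaussian vector with an arbitrary correlation matrix, and $f$ a polynomial of Hermite rank at least two. We bound the total variation distance between $\sum_i f(X_i)$ and its quadratic part plus an independent normal variable. The bound is a Lyapunov-type ratio of optimal order, with a constant depending only on the degree. It requires six non-negligible eigenvalues, and we find the sharp exponents when there are fewer. For stationary sequences the approximation covers the central, critical and non-central regimes at once, and has rate $n^{-1/2}$ under square-summable covariances. We also deduce the optimal form of a normal approximation theorem of Es-Sebaiy and Viens.

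\section{Introduction}

The method of moments for a Gaussian model rests on the law of a sum $S=\sum_{i=1}^n f(X_i)$, where $f$ is typically an even polynomial. This law is nearly normal when the memory is short, and nearly of Rosenblatt type when it is long. Both approximations become poor near the boundary between the two cases, and a general covariance need not belong to either. We study one approximation which is defined for every covariance, and we determine its accuracy in total variation.

\subsection{Context and general ideas}

Let $R$ be the correlation matrix of $X$. Write $F$ and $F_2$ for the standardized sums associated with $f$ and with $x^2-1$, and $N$ for a standard normal variable. For a stationary sequence, $\rho$ denotes the correlation function. The closest earlier results are the following.

\begin{itemize}
\item Es-Sebaiy and Viens \cite[Theorem 4]{EV} showed that the quadratic case controls even polynomials of stationary sequences:
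\begin{equation}\label{EVbound}
d_{TV}(F,N)\le C\Big(\sqrt{\kappa_4(F_2)}+\kappa_4(F_2)\Big)^{1/2}.
\end{equation}
No summability of $\rho$ is assumed, but the bound is never better than $n^{-1/4}$. For $F_2$ itself the exact order is that of the third cumulant \cite{BBNP,NP,NV}.

\item Under the Breuer--Major condition $\rho\in\ell^2$ \cite{BM}, Nualart and Zhou \cite{NZ} obtained the rate $n^{-1/2}(\sum_{|k|\le n}|\rho(k)|^{3/2})^2$ for smooth $f$ of Hermite rank two. Less regular functions are treated in \cite{KN,NNP}. These rates degenerate as the Hurst index approaches $3/4$.

\item Edgeworth expansions on Wiener chaos \cite{MPS} and on finite sums of chaoses \cite{Ma} correct the normal law by signed terms. Their errors are powers of a discrepancy which decays logarithmically at Hurst index $3/4$, and does not decay beyond it.

\item For regularly varying long memory, the reduction principle \cite{Ta,DM} says that the quadratic part of $S$ dominates. Total variation bounds for Hermite variations in this regime are in \cite{BN}. Asymptotic independence of normal and non-normal components is studied in \cite{NR}, and quantified in Wasserstein distance in \cite{Tu}.
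\end{itemize}

Our approach has three parts.

\begin{itemize}
\item We keep the quadratic part of $S$ as it is, and replace the other Hermite terms by an independent normal variable. The resulting law is determined by the eigenvalues of $R$, one Hermite coefficient and one variance.

\item In the characteristic function, we absorb the quadratic part into the Gaussian weight, as one does when completing a square. This replaces $R$ by a complex matrix whose rows are no longer, in $\ell^2$, than twice those of $R$. The error then involves only these lengths, and not $\tr R^3$.

\item We pass to total variation by a dyadic decomposition and Malliavin's integration by parts. Non-degeneracy comes from the operator norm of a Hessian, as in second-order Poincar\'e inequalities \cite{Ch}. Conditions on a fixed number of eigenvalues are familiar from limit theorems for quadratic forms \cite{BG}.
\end{itemize}

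\subsection{Summary of results}

Let $G$ be the approximation just described and $\sigma^2$ the common variance of $S$ and $G$. Let $\sigma_m^2$ be the variance left in $G$ when the $m$ largest eigenvalues are removed. Put $\Delta^3=\|f\|^3\sum_i(\sum_jR_{ij}^2)^2$.

\begin{itemize}
\item For every Gaussian vector with unit variances (Theorem \ref{main}),
\[
d_{TV}(S,G)\le C\,(\Delta/\sigma_{m-1})^{m/2},\qquad m=1,\dots,6.
\]

\item All six exponents are sharp. Moreover, for $f(x)=x^4-3$ and \emph{every} $R$, the distance is at least $c(\Delta/\sigma)^3$ (Theorem \ref{optimal}).

\item If $f$ has Hermite rank two, then for every $R$ (Theorem \ref{normal}),
\[
d_{TV}(F,N)\le C_f\,\kappa_3(F_2)\le C_f\sqrt{\kappa_4(F_2)}.
\]
The first bound is of exact order for $x^4-3$ and every $R$. Neither this nor (\ref{EVbound}) holds when the quadratic Hermite coefficient vanishes (Remark \ref{counter}). The cubic bound and the normal approximation extend to smooth functions (Theorem \ref{smooth}).

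\item For even polynomials of stationary sequences, $d_{TV}(S,G)=O(n^{-1/2})$ as soon as $\rho\in\ell^2$. For rank two, the distance tends to zero for every ergodic sequence (Corollary \ref{stat}).

\item For power variations of fractional Ornstein--Uhlenbeck processes with Hurst index $H$, the exact order is $n^{-1/2}$, $\sqrt{\log n/n}$ or $n^{2H-2}$, according as $H<3/4$, $H=3/4$ or $H>3/4$ (Proposition \ref{fou}).
\end{itemize}

We do not treat functions of Hermite rank one, or non-smooth functions. Section \ref{wiener} recalls the tools. Section \ref{general} contains the general results, and Sections \ref{stationary} and \ref{OU} the applications. The main theorem is proved in the Appendix.

\section{Elements of analysis on Wiener space}\label{wiener}

We only need finite dimensions. Let $\xi=(\xi_0,\dots,\xi_n)$ be a standard Gaussian vector. For a vector field $v$, put $\delta(v)=\sum_k(\xi_kv_k-\partial_kv_k)$, so that $E\langle v,\nabla Y\rangle=E[Y\delta(v)]$. We write $|\cdot|$ for Euclidean and Hilbert--Schmidt norms, and $\|Y\|_p=(E|Y|^p)^{1/p}$. The Hermite polynomials $H_k$ are monic. For jointly standard Gaussian variables with correlation $\varrho$, we have $E[H_k(X)H_l(X')]=k!\varrho^k\mathbf 1_{k=l}$. The cumulants are denoted by $\kappa_j$.

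The constants below do not depend on the dimension; see \cite{NPbook,Nu}.

\begin{itemize}
\item \emph{Hypercontractivity.} A polynomial $Y$ of degree at most $d$, with values in a Euclidean space, satisfies $\|Y\|_p\le C_{d,p}\|Y\|_2$ and $\|\nabla Y\|_2\le\sqrt d\,\|Y\|_2$. Also, $\|\delta(v)\|_2^2\le\|v\|_2^2+\|\nabla v\|_2^2$.

\item \emph{Poincar\'e's inequality} is $\|Y-EY\|_2\le\|\nabla Y\|_2$. \emph{Pisier's inequality} \cite{Pi} states that, for $Y$ with values in a normed space, $p\ge1$, and $\xi'$ an independent copy of $\xi$,
\begin{equation}\label{pisier}
E\|Y-EY\|^p\le(\pi/2)^p\,E\Big\|\sum_k\xi_k'\partial_kY\Big\|^p.
\end{equation}
In Euclidean spaces it gives $\|Y-EY\|_p\le C_p\|\nabla Y\|_p$.

\item \emph{The optimal fourth moment theorem} \cite{NP}. For $Y$ of variance one in the second chaos,
\begin{equation}\label{NP}
d_{TV}(Y,N)\le C\max\{|\kappa_3(Y)|,\kappa_4(Y)\}.
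\end{equation}
In \cite{NP} this is stated along sequences converging to $N$. The constant is absolute: along a sequence on which the ratio of the two sides diverged, $\kappa_4$ would tend to zero, so that sequence would converge to $N$.
\end{itemize}

\section{Polynomial variations of Gaussian vectors}\label{general}

\subsection{Notation and basic question}

Let $X=(X_1,\dots,X_n)$ be centered Gaussian with unit variances. Its correlation matrix $R$ may be singular. Let $\lambda_1\ge\lambda_2\ge\cdots$ be the eigenvalues of $R$, completed by zeros. We realize $X_i=\langle e_i,\xi\rangle$ with $\sum_ie_ie_i^T=\operatorname{diag}(0,\lambda_1,\dots,\lambda_n)$, and take $N=\xi_0$, which is independent of $X$. Fix
\[
f=\sum_{k=2}^qc_kH_k,\qquad \|f\|^2=\sum_kk!c_k^2,\qquad g=f-c_2H_2.
\]
Every centered even polynomial has this form. Define
\[
Q=\sum_iH_2(X_i)=\sum_{k\ge1}\lambda_k(\xi_k^2-1),\qquad T=\sum_ig(X_i),\qquad \tau^2=ET^2=\sum_{k\ge3}k!c_k^2\sum_{i,j}R_{ij}^k.
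\]
We wish to compare
\[
S=\sum_if(X_i)=c_2Q+T\qquad\text{with}\qquad G=c_2Q+\tau N.
\]
The relevant quantities are
\[
\sigma_m^2=\tau^2+2c_2^2\sum_{k>m}\lambda_k^2,\qquad r_i=\sum_jR_{ij}^2,\qquad \Delta=\|f\|\Big(\sum_ir_i^2\Big)^{1/3}.
\]
Both $S$ and $G$ have standard deviation $\sigma:=\sigma_0$, which we assume positive. If $X$ consists of independent variables repeated $n_1,n_2,\dots$ times, then $(\Delta/\sigma)^3=\sum n_j^3/(\sum n_j^2)^{3/2}$, which is Lyapunov's ratio for a weighted sum.

Constants $C,c>0$ depend only on $q$, unless further dependence is indicated. We often use the elementary inequality
\begin{equation}\label{schur}
\sum_{i,j}R_{ij}^2|y_i||y_j|\le\sum_ir_i|y_i|^2.
\end{equation}

\subsection{Asymptotic distribution}

\begin{theorem}\label{main}
For every $n$, $R$ and $f$ as above, and every $m\in\{1,\dots,6\}$,
\[
d_{TV}(S,G)\le C\,(\Delta/\sigma_{m-1})^{m/2}.
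\]
In particular,
\[
d_{TV}(S,G)\le C\,\frac{\|f\|^3\sum_ir_i^2}{\sigma_5^3}\qquad\text{and}\qquad d_{TV}(S,G)\le C\Big(\frac{\|f\|^3\sum_ir_i^2}{\sigma^3}\Big)^{1/6}.
\]
\end{theorem}

Lower bounds will come from the following expansion.

\begin{proposition}\label{taylor}
We have $|\kappa_3(S)-\kappa_3(G)|\le C\Delta^3$ and, for $|s|\le1/(4\sigma)$,
\[
\Big|Ee^{isS}-Ee^{isG}+\frac{is^3}{6}\big(\kappa_3(S)-\kappa_3(G)\big)\Big|\le Cs^4\sigma\Delta^3.
\]
\end{proposition}

Both statements are proved in the Appendix.

\subsection{Optimality}

A lower bound needs some condition on $f$, since $S=G$ when $f=H_2$. We use the following one.

\medskip\noindent
\textbf{(P)} All $c_k$ are non-negative and $c_2c_4>0$. Moreover, either all $R_{ij}$ are non-negative, or $f$ is even of degree at most $6$.
\medskip

The centered powers $x^q-EN^q$, with $q\ge4$ even, satisfy the first requirement. For $q=4$ and $q=6$, they satisfy (P) whatever $R$ is.

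\begin{theorem}\label{optimal}
(1) Under (P), $\kappa_3(S)-\kappa_3(G)\ge72c_2^2c_4\sum_ir_i^2$, and
\[
c_f(\Delta/\sigma)^3\le d_{TV}(S,G)\le C(\Delta/\sigma_5)^3.
\]
(2) Let $f(x)=x^4-3$, $1\le m\le6$ and $M\ge1$. There is a Gaussian vector for which $\sigma_{m-1}\asymp\sigma\asymp M\Delta$ and $d_{TV}(S,G)\ge cM^{-m/2}$, with absolute constants.
\end{theorem}

Thus no exponent in Theorem \ref{main} can be raised, and $\sigma_5$ cannot be replaced by $\sigma_4$ in the cubic bound.

\begin{proof}
(1) Put $\hat c_k=k!c_k$ and $R^{(u)}=(R_{ij}^u)_{i,j}$. The matrices $R^{(u)}$ are positive semidefinite by Schur's product theorem. The diagram formula gives
\begin{equation}\label{k3}
\kappa_3(S)=\sum_{u,v,w\ge0}\frac{\hat c_{u+v}\hat c_{v+w}\hat c_{w+u}}{u!\,v!\,w!}\tr\big(R^{(u)}R^{(v)}R^{(w)}\big).
\end{equation}
The term $(1,1,1)$ is $\kappa_3(G)$. The three permutations of $(2,2,0)$ give $72c_2^2c_4\sum r_i^2$.

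All other terms are non-negative. This is clear if all $R_{ij}\ge0$. If $f$ is even, then $u,v,w$ have the same parity, and the even case is clear. In the odd case, degree at most $6$ forces two of them to coincide, and $\tr(A^2B)\ge0$ for positive semidefinite $A,B$.

Now apply Proposition \ref{taylor} with $s=s_0/\sigma$, where $s_0>0$ is small in terms of $f$, and use $|Ee^{isS}-Ee^{isG}|\le2d_{TV}(S,G)$.

(2) Here $f=6H_2+H_4$. Let $j>M$ be an integer. Take $m$ independent blocks, each made of $j^3$ variables with mutual correlation $M/j$. Add $j^2$ copies of one further independent variable.

As $j\to\infty$, we have $\sum r_i^2=j^6+O(j^5)$. Each of the $m$ blocks has one eigenvalue equivalent to $Mj^2$. Its other eigenvalues, and its $H_4$ terms, contribute a variance $O(j^3)$. Hence $\sigma_{m-1}\asymp\sigma\asymp M\Delta$ for large $j$, and in law
\[
j^{-2}S\to6M(\chi_m^2-m)+\zeta^4-3,\qquad j^{-2}G\to6M(\chi_m^2-m)+6(\zeta^2-1)+\sqrt{24}\,N,
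\]
where $\zeta$ is standard normal and the variables on the right are independent. The first limit is at least $-6Mm-3$. The second is below this value with probability at least
\[
P(6M\chi_m^2<1)\,P\big(6(\zeta^2-1)+\sqrt{24}N<-4\big)\ge cM^{-m/2}.
\]
It remains to take $j$ large.
\end{proof}

\subsection{Normal approximation}

Put $F=S/\sigma$, $F_2=Q/\sqrt{2\tr R^2}$, and
\[
K=\frac{\tr R^3}{(\tr R^2)^{3/2}}=\frac{\kappa_3(F_2)}{2\sqrt2},\qquad L=\frac{\sum_ir_i^2}{(\tr R^2)^{3/2}}.
\]
Cauchy--Schwarz gives $r_i^2=((R^2)_{ii})^2\le(R^3)_{ii}$ and $(\tr R^3)^2\le\tr R^2\tr R^4$. Since $\kappa_4(F_2)=12\tr R^4/(\tr R^2)^2$, we obtain
\[
L\le K\le\sqrt{\kappa_4(F_2)/12}\le K^{2/3}\le1.
\]
Also,
\begin{equation}\label{var}
2c_2^2\tr R^2\le\sigma^2\le\|f\|^2\tr R^2,
\end{equation}
so $(\Delta/\sigma)^3\asymp L$ when $c_2\ne0$, with constants depending on $f$.

\begin{theorem}\label{normal}
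Assume $c_2\ne0$. For every $R$,
\[
d_{TV}(F,N)\le C_fK\qquad\text{and}\qquad K\le C_f\big(d_{TV}(F,N)+L\big).
\]
Under (P), $d_{TV}(F,N)\asymp K$, with constants depending only on $f$.
\end{theorem}

\begin{proof}
For the first bound we may assume $K\le1/50$. Since $\lambda_1^2\le K^{2/3}\tr R^2$, (\ref{var}) gives $\sigma_6^2\ge(1-6K^{2/3})\sigma^2\ge\sigma^2/2$. By Theorem \ref{main}, $d_{TV}(S,G)\le C_fL\le C_fK$. Moreover, $G/\sigma=\alpha F_2+\sqrt{1-\alpha^2}N$ for some $|\alpha|\le1$. Hence $d_{TV}(G/\sigma,N)\le d_{TV}(F_2,N)\le CK$ by (\ref{NP}).

For the lower bounds, put $\alpha_k=c_2\lambda_k/\sigma$. Then $|\alpha_k|\le1$ and $\sum|\alpha_k|^3\le K$. For $|s|\le1/4$,
\[
\log Ee^{isG/\sigma}=-\frac{s^2}2+\sum_{p\ge3}\frac{(2is)^p}{2p}\sum_k\alpha_k^p.
\]
Together with Proposition \ref{taylor}, this gives
\[
\big|Ee^{isF}-e^{-s^2/2}+is^3\kappa_3(F)/6\big|\le C_fKs^4.
\]
Taking $s$ small, we see that a bound $|\kappa_3(F)|\ge c_fK$ implies a bound $d_{TV}(F,N)\ge c_f'K$.

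Now $|\kappa_3(G/\sigma)|\ge c_fK$ by (\ref{var}), and $|\kappa_3(F)-\kappa_3(G/\sigma)|\le C_fL$. So either the previous implication applies, or $K\le C_fL$. Under (P) it always applies, because $\kappa_3(S)\ge\kappa_3(G)>0$.
\end{proof}

\begin{remark}\label{counter}\rm
The assumption $c_2\ne0$ cannot be dropped here, and it is implicit in (\ref{EVbound}). Let $\pi,\omega_1,\dots,\omega_d$ be rationally independent, and consider the stationary sequence
\[
X_k=d^{-1/2}\sum_{j\le d}(\zeta_j\cos k\omega_j+\zeta_j'\sin k\omega_j),
\]
with independent standard normal coefficients. Put $y_j=\zeta_j^2+\zeta_j'^2$ and $Y=(2d)^{-1}\sum y_j-1$. By equidistribution, almost surely and in every $L^p$,
\[
\frac1n\sum_{k\le n}H_2(X_k)\to Y,\qquad \frac1n\sum_{k\le n}H_4(X_k)\to3Y^2-\frac{3}{8d^2}\sum_jy_j^2.
\]
Thus $\kappa_4(F_2)\to6/d$. As $d\to\infty$, the second limit multiplied by $d$ tends to $3(N^2-1)$, in law and with its moments. So for $f=H_4$, the variable $F$ stays far from normal while $\kappa_4(F_2)$ is arbitrarily small. Theorem \ref{main} has no such restriction on $c_2$.
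\end{remark}

The definitions above also make sense for an infinite Hermite expansion.

\begin{theorem}\label{smooth}
Let $f\in C^\infty(\mathbb R)$ be centered, of Hermite rank two, with all derivatives of at most polynomial growth. If $\sigma_6\ge\beta\sigma$ with $\beta>0$, then $d_{TV}(S,G)\le C_{f,\beta}L$. For every $R$, $d_{TV}(F,N)\le C_fK$.
\end{theorem}

\begin{proof}
See the Appendix.
\end{proof}

\section{Stationary Gaussian sequences}\label{stationary}

Let $R_{ij}=\rho(i-j)$, and index the previous objects by $n$. Then $S_n/n$ is the error of the polynomial variation estimator studied in \cite{EV}. Define the root mean square correlation
\[
\varepsilon_n=\Big(\frac1{n^2}\sum_{i,j\le n}\rho(i-j)^2\Big)^{1/2}.
\]
By Wiener's lemma, $\varepsilon_n\to0$ exactly when the spectral measure has no atom, that is, when the sequence is ergodic.

\begin{corollary}\label{stat}
We have $\varepsilon_n\le L_n\le4\varepsilon_n$, and the following bounds hold.
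\begin{enumerate}
\item If $c_2\ne0$, then $d_{TV}(S_n,G_n)\le C_f\min\{\varepsilon_n^{1/6},(\sigma/\sigma_5)^3\varepsilon_n\}$. Under (P), also $d_{TV}(S_n,G_n)\ge c_f\varepsilon_n$.
\item If $\rho\in\ell^2$, and $f$ is even or $c_2\ne0$, then $d_{TV}(S_n,G_n)=O(n^{-1/2})$.
\end{enumerate}
\end{corollary}

\begin{proof}
Put $v_n=\sum_ir_i=n^2\varepsilon_n^2$. Since $2v_n$ is the variance of $Q_n$, stationarity gives $v_{2n}\le4v_n$. Hence
\[
r_i\le\sum_{|k|<n}\rho(k)^2\le v_{2n}/n\le4v_n/n.
\]
It follows that $v_n^2/n\le\sum r_i^2\le4v_n^2/n$, which is the first assertion. Point 1 follows from Theorems \ref{main} and \ref{optimal}.

In point 2, we have $\Delta^3=O(n)$ and $\sigma^2\ge c_fn$. Also $\lambda_1\le\sum_{|k|<n}|\rho(k)|=o(\sqrt n)$, so $\sigma_5\sim\sigma$.
\end{proof}

When $c_2\ne0$, the quantity $\varepsilon_n$ has the order of the standard error $\sigma/n$ of the estimator. We do not claim that the exponent $1/6$ is sharp among stationary sequences.

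Young's inequality gives $\tr R^3\le n(\sum_{|k|<n}|\rho(k)|^{3/2})^2$. Thus, for the functions considered here, Theorems \ref{normal} and \ref{smooth} contain the rate of \cite{NZ}, and need neither stationarity nor summability.

\section{Application to fractional Ornstein--Uhlenbeck processes}\label{OU}

Let $Z$ be the stationary solution of $dZ_t=-\theta Z_t\,dt+dB_t^H$, where $\theta>0$ and $B^H$ is a fractional Brownian motion. Put $X_k=Z_k/\|Z_0\|_2$. For $H\ne1/2$, $\rho(k)$ is equivalent to a non-zero multiple of $k^{2H-2}$ \cite[Theorem 2.3]{CKM}. For $H=1/2$ it decays exponentially, and for $H\ge1/2$ it is non-negative. We use only these properties, so the result also holds for fractional Gaussian noise.

\begin{proposition}\label{fou}
If $c_2\ne0$, then for $n\ge2$,
\[
d_{TV}(S_n,G_n)\le C_{f,H,\theta}\times\begin{cases}n^{-1/2}&\text{if }0<H<3/4,\\ \sqrt{\log n/n}&\text{if }H=3/4,\\ n^{2H-2}&\text{if }3/4<H<1.\end{cases}
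\]
For $f(x)=x^q-EN^q$ with $q\ge4$ even, these are the exact orders as $n\to\infty$.
\end{proposition}

\begin{proof}
The three rates are the orders of $\varepsilon_n$, so we check that $\sigma_5\asymp\sigma$ for large $n$. For $H<3/4$ this was shown above. For $H=3/4$, we have $\lambda_1=O(\sqrt n)$ and $\sigma^2\asymp n\log n$.

For $H>3/4$, we have $\sigma\asymp n^{2H-1}$. The numbers $n^{1-2H}\lambda_k$ are the eigenvalues of the kernel $n^{2-2H}\rho(\lceil nx\rceil-\lceil ny\rceil)$ on $[0,1]^2$. By dominated convergence, it tends in $L^2$ to a positive multiple of $|x-y|^{2H-2}$, which is strictly positive definite. Hence $\lambda_6\asymp\sigma$.

For $H\ge1/2$, the lower bound follows from (P). For $H<1/2$, we have $\rho\in\ell^1$. A trace in (\ref{k3}) with odd $u,v,w$, divided by $n$, then tends to $(2\pi)^{-1}\int_{-\pi}^{\pi}\phi_u\phi_v\phi_w$, where $\phi_u(x)=\sum_k\rho(k)^ue^{ikx}\ge0$. So $\kappa_3(S_n)-\kappa_3(G_n)\ge c_fn$ for large $n$, and we conclude as in Theorem \ref{optimal}.
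\end{proof}

By comparison, the normal approximation of the quadratic variation has order $n^{6H-9/2}$ for $2/3<H<3/4$, and $(\log n)^{-3/2}$ for $H=3/4$ \cite{BBNP,NP,NV}. The moment estimators of $\theta$ are measurable functions of $S_n$. The bounds of Proposition \ref{fou} therefore pass to them without loss, when they are compared with the same functions of $G_n$.

\section{Appendix}

We may assume $c_2\ge0$. For $0\le t\le1$, put
\[
W_t=c_2Q+tT+\sqrt{1-t^2}\,\tau N,
\]
so that $W_0=G$, $W_1=S$ and $\|W_t\|_2=\sigma$. Let
\[
\Omega=\{s\in\mathbb C:\ |1-2isc_2\lambda_k|\ge1/2\text{ for all }k\}.
\]
This set contains the sectors $|\operatorname{Im}s|\le|\operatorname{Re}s|$ and the disc $|s|\le1/(4\sigma)$.

\begin{lemma}\label{interp}
There are polynomials $\Pi_t(s)$ in $X$, of degree at most $C$, such that
\[
\frac{d}{dt}Ee^{isW_t}=E\big[e^{isW_t}\Pi_t(s)\big]\quad(s\in\mathbb R),\qquad \|\Pi_t(s)\|_2\le C|s|^3\Delta^3\quad(s\in\Omega).
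\]
Their coefficients are polynomial in $t$ and rational in $s$, with no pole in $\Omega$.
\end{lemma}

\begin{proof}
By homogeneity, let $\|f\|=1$. In this proof, $\partial_j$ is the derivative in the variable $X_j$. Put $z=is$ and
\[
B=(I-2zc_2R)^{-1}R,\qquad D=B-R=2zc_2R(I-2zc_2R)^{-1}R,\qquad U_i=\sum_jB_{ij}g'(X_j).
\]
On $\Omega$ the inverse has operator norm at most $2$. The $i$th column of $R$ has length $\sqrt{r_i}$, and $B$ is symmetric. Therefore
\begin{equation}\label{BD}
\sum_j|B_{ij}|^2\le4r_i,\qquad |D_{ij}|\le4|z|\sqrt{r_ir_j}.
\end{equation}
Set $u_i=r_i+(\sum_j|B_{ij}|^2r_j)^{1/2}$. Since $g'$ has Hermite rank at least two, (\ref{schur}), hypercontractivity and (\ref{BD}) give
\begin{equation}\label{U}
\|U_i\|_p\le C_pu_i,\qquad \sum_iu_i^2\le10\Delta^3.
\end{equation}

Write $Y\equiv Y'$ if $E[e^{zW_t}Y]=E[e^{zW_t}Y']$ for real $s$. Each term $O(a)$ below stands for an explicit polynomial in $X$, $t$, $z$ and the entries of $B$, whose $L^2$ norm is at most $Ca$ for all $s\in\Omega$.

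\emph{Step 1: integration by parts.} For a polynomial $\Psi$ in $X$, Gaussian integration by parts gives
\[
X_i\Psi\equiv\sum_jR_{ij}\big(\partial_j\Psi+2zc_2X_j\Psi+ztg'(X_j)\Psi\big).
\]
Solving this linear system in $i$, we obtain
\begin{equation}\label{star}
X_i\Psi\equiv\sum_jB_{ij}\partial_j\Psi+ztU_i\Psi.
\end{equation}

Suppose that $\Psi$ depends only on $X_i,X_j$, with degree and coefficients bounded by $C$. For $a\in\{i,j\}$, put
\begin{equation}\label{mehler}
\alpha_a(x)=\int_0^\infty e^{-v}E\big[\partial_a\Psi(e^{-v}x+\sqrt{1-e^{-2v}}X)\big]\,dv.
\end{equation}
These are polynomials of the same kind. Differentiating Mehler's formula gives $\Psi-E\Psi=\sum_aX_a\alpha_a-\sum_{a,b}R_{ab}\partial_b\alpha_a$. By (\ref{star}), (\ref{BD}) and (\ref{U}),
\begin{equation}\label{two}
\Psi\equiv E\Psi+\sum_{a,b}D_{ab}\partial_b\alpha_a+zt\sum_aU_a\alpha_a=E\Psi+O\big(|z|(u_i+u_j)\big).
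\end{equation}

Let $J$ be the linear map with $JH_k=H_{k-1}$ for $k\ge1$. A centered polynomial $\phi$ equals $xJ\phi-(J\phi)'$. So (\ref{star}) also gives, for any polynomial $\Psi$,
\begin{equation}\label{one}
\phi(X_i)\Psi\equiv D_{ii}(J\phi)'(X_i)\Psi+J\phi(X_i)\Big(\sum_jB_{ij}\partial_j\Psi+ztU_i\Psi\Big).
\end{equation}

\emph{Step 2: expansion of $T$.} Apply (\ref{one}) with $(\phi,\Psi)=(g,1)$, and then with $(Jg,U_i)$:
\begin{align*}
g(X_i)&\equiv D_{ii}(Jg)'(X_i)+zt\,Jg(X_i)U_i,\\
Jg(X_i)U_i&\equiv D_{ii}(J^2g)'(X_i)U_i+zt\,J^2g(X_i)U_i^2+\sum_jB_{ij}^2\Psi_{ij},
\end{align*}
where $\Psi_{ij}=J^2g(X_i)g''(X_j)$. The polynomial $(Jg)'$ is centered, because $g$ has no $H_2$ term. Hence (\ref{two}) gives $D_{ii}(Jg)'(X_i)\equiv O(|z|^2u_i^2)$. The first two terms on the right of the second line are $O(|z|u_i^2)$. Summing over $i$,
\[
T\equiv zt\sum_{i,j}B_{ij}^2\Psi_{ij}+O(|z|^2\Delta^3).
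\]
By (\ref{two}) and (\ref{BD}), replacing $\Psi_{ij}$ by its mean changes the double sum by $O(|z|\sum r_iu_i)=O(|z|\Delta^3)$. Next,
\[
E\Psi_{ij}=\sum_{k\ge3}k!c_k^2R_{ij}^{k-2},
\]
so $|E\Psi_{ij}|\le|R_{ij}|$ and $\sum R_{ij}^2E\Psi_{ij}=\tau^2$. Finally,
\[
\sum_{i,j}|B_{ij}^2-R_{ij}^2|\,|R_{ij}|\le C|z|\sum_{i,j}(r_i+r_j)\big(|B_{ij}|^2+R_{ij}^2\big)\le C|z|\Delta^3.
\]
Thus $T\equiv zt\tau^2+O(|z|^2\Delta^3)$. Since $\frac d{dt}Ee^{zW_t}=zE[e^{zW_t}(T-zt\tau^2)]$, we take for $\Pi_t(s)$ the last remainder multiplied by $z$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{taylor}]
On the disc $|s|\le1/(4\sigma)$, the function $s^{-3}\Pi_t(s)$ extends holomorphically and is bounded by $C\Delta^3$ in $L^2$. By Schwarz's lemma, it is within $C|s|\sigma\Delta^3$ of its value $P_t$ at zero. Also $|E[e^{isW_t}P_t]-EP_t|\le C|s|\sigma\Delta^3$. Therefore
\[
Ee^{isS}-Ee^{isG}=s^3\int_0^1EP_t\,dt+O(s^4\sigma\Delta^3).
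\]
Taylor's formula identifies the integral as $-i(\kappa_3(S)-\kappa_3(G))/6$.
\end{proof}

From now on, derivatives are taken with respect to $\xi$.

\begin{lemma}\label{hess}
$E\|\nabla^2T\|_{\op}^4\le C\Delta^4$.
\end{lemma}

\begin{proof}
The matrix $\nabla^2T=\sum_ig''(X_i)e_ie_i^T$ is centered. Put $y_i=g'''(X_i)$ and $A_k=\sum_iy_ie_{ik}e_ie_i^T$. Apply (\ref{pisier}) with the Schatten $4$-norm:
\[
E\tr(\nabla^2T)^4\le CE\tr\Big(\sum_k\xi_k'A_k\Big)^4\le3CE\tr\Big(\sum_kA_k^2\Big)^2.
\]
The last step is the non-commutative Khintchine inequality \cite{LP}. Here it follows from Wick's formula and $\tr(A_kA_lA_kA_l)\le\tr(A_k^2A_l^2)$.

By (\ref{schur}), in the order of positive semidefinite matrices,
\[
\sum_kA_k^2=\sum_{i,j}y_iy_jR_{ij}^2\,e_ie_j^T\le\sum_ir_iy_i^2\,e_ie_i^T.
\]
Hence
\begin{equation}\label{nck}
\tr\Big(\sum_kA_k^2\Big)^2\le\sum_{i,j}r_ir_jR_{ij}^2y_i^2y_j^2,
\end{equation}
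whose mean is at most $C\|f\|^4\|R^{(2)}\|_{\op}\sum r_i^2$. Since $R^{(2)}$ is positive semidefinite,
\[
\|R^{(2)}\|_{\op}^3\le\sum_{i,j,k}R_{ij}^2R_{jk}^2R_{ki}^2\le\sum_ir_i^2.
\]
This proves the lemma.
\end{proof}

We normalize the Fourier transform by $h(x)=\int\hat h(s)e^{isx}ds$. Fix an even smooth function $\chi$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$.

\begin{lemma}\label{reg}
Let $W=\sum_{k=1}^na_k(\xi_k^2-1)+V$. Here $a_1\ge a_2\ge\dots\ge0$, with $a_k=0$ for $k>n$, and $V=\alpha T+\alpha'\xi_0$ with $|\alpha|\le1$. Put $\nu_m^2=\|V\|_2^2+2\sum_{k>m}a_k^2$.

Let $1\le m\le6$ and $\eta\ge\Delta$. Let $h$ be a Schwartz function with $\hat h(s)=0$ for $|s|<1/(2\eta)$, and $P$ a polynomial in $\xi$ of degree at most $C$. Then
\[
|E[h(W)P]|\le C\|h\|_\infty\|P\|_2\,\min(1,\eta/\nu_{m-1})^{m/2}\min(1,\eta/\nu_m)^{1/4}.
\]
\end{lemma}

\begin{proof}
We may assume that $\eta<\nu_{m-1}$, that $P$ is real, and that $\|h\|_\infty=\|P\|_2=1$. Rescale so that $\max(\eta,\nu_m)=1$. Then $\Delta\le\eta\le1\le\nu_{m-1}$, and we must prove the bound $C(\eta/\nu_{m-1})^{m/2}\eta^{1/4}$.

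Call a scalar, vector or matrix polynomial \emph{tame} if its degree and $L^2$ norm are at most $C$. By Section \ref{wiener}, sums, products, gradients and divergences of tame polynomials are tame. Note that $V$ is tame.

Put $a_0=0$, $b_k=1/\max(1,a_k)$ and $\tilde a_k=a_kb_k=\min(1,a_k)$. We regard $b$ and $\tilde a$ as diagonal matrices. We have $\sum\tilde a_k^2\le m+1$, and $b_k=1$ unless $1\le k\le m$. Define
\[
v=b\nabla W=2\tilde a\xi+b\nabla V,\qquad \partial_v=\langle v,\nabla\rangle,\qquad w=b^{1/2}\nabla W,\qquad \Gamma=\partial_vW=|w|^2.
\]

\emph{Step 1: repeated integration by parts.} The field $v$ is tame. We have $\partial_vw=M_1w$, where $M_1=2\tilde a+b^{1/2}\nabla^2Vb^{1/2}$ is tame. Inductively, $\partial_v^lw=M_lw$ with $M_{l+1}=\partial_vM_l+M_lM_1$ tame. For $1\le l\le5$ it follows that
\begin{equation}\label{dGamma}
|\partial_v^l\Gamma|\le\Gamma\,Y_l,\qquad Y_l\text{ tame}.
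\end{equation}

Let $\tilde h$ have Fourier transform $\hat h(s)/(i\eta s)$, so that $\tilde h'=h/\eta$. The multiplier $(1-\chi(4s))/(is)$ and its derivative are in $L^2$, so it is the transform of an integrable function. Hence $\|\tilde h\|_\infty\le C$, and $\tilde h$ satisfies the same spectral condition as $h$.

Put $\omega=\eta/(\eta+\Gamma)$. Then $h(W)(1-\omega)=\omega\,\partial_v[\tilde h(W)]$. For smooth $\Psi$ with derivatives of polynomial growth, this gives
\begin{equation}\label{ibp}
E[h(W)\Psi]=E[h(W)\omega\Psi]+E\big[\tilde h(W)\big(\omega\Psi\,\delta(v)-\partial_v(\omega\Psi)\big)\big].
\end{equation}
Consider sums of terms of the form
\[
\omega^jY\prod_i\frac{\partial_v^{l_i}\Gamma}{\eta+\Gamma},\qquad Y\text{ tame},\quad l_i\ge1.
\]
For fixed $j$, this class is stable under $\partial_v$, because $\partial_v\omega=-\omega\,\partial_v\Gamma/(\eta+\Gamma)$. Each use of (\ref{ibp}) therefore raises $j$ by one. Starting from $\Psi=P$, five uses and (\ref{dGamma}) give
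\begin{equation}\label{five}
|E[h(W)P]|\le E[\omega^5Y]
\end{equation}
for some tame $Y\ge0$.

\emph{Step 2: comparison with a quadratic form.} We have
\[
\Gamma=4\sum_ka_k\tilde a_k\xi_k^2+Y_0,\qquad Y_0=4\langle\tilde a\xi,\nabla V\rangle+\langle b\nabla V,\nabla V\rangle.
\]
For $k\ge1$, $\partial_kV$ is centered. By Poincar\'e's inequality and Lemma \ref{hess}, $\|\partial_kV\|_2\le C\Delta$. Also $E\nabla^2V=0$ and $\|\nabla V\|_2\ge\|V\|_2$. It follows that
\[
EY_0=\sum_kb_k\|\partial_kV\|_2^2\ge\|V\|_2^2-C\Delta^2.
\]
Moreover,
\[
\nabla Y_0=4\tilde a\nabla V+\nabla^2V\,(4\tilde a\xi+2b\nabla V)
\]
has $L^2$ norm at most $C\Delta$, by the same estimates and H\"older's inequality. Thus $(Y_0-EY_0)/\eta$ is tame. Put
\[
\Gamma_0=\|V\|_2^2+4\sum_ka_k\tilde a_k\xi_k^2,\qquad \omega_0=\frac{\eta}{\eta+\Gamma_0}.
\]
Since $\Delta^2\le\eta$, we get
\[
\eta+\Gamma_0\le(\eta+\Gamma)\big(C+|Y_0-EY_0|/\eta\big).
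\]
So (\ref{five}) holds with $\omega_0$ in place of $\omega$, for another tame $Y\ge0$.

\emph{Step 3: small values of $\Gamma_0$.} Let
\[
\Gamma''=\|V\|_2^2+2\sum_{k>m}a_k^2\xi_k^2\le\Gamma_0,\qquad \omega''=\frac\eta{\eta+\Gamma''}.
\]
Suppose that $\eta<1$, so that $\nu_m=1$, and let $\gamma>0$ satisfy $\gamma\ge2a_{m+1}^2$. For $u\ge0$, Bernoulli's inequality gives
\[
Ee^{-u\Gamma''}=e^{-u\|V\|_2^2}\prod_{k>m}(1+4ua_k^2)^{-1/2}\le(1+2u\gamma)^{-1/(2\gamma)}.
\]
Integrate this, at the point $u/\eta$, against $u^{j-1}e^{-u}du/(j-1)!$. We obtain
\begin{equation}\label{small}
E(\omega'')^j\le C_{j,\gamma}\,\eta^{1/(2\gamma)}\qquad\text{for }j>1/(2\gamma).
\end{equation}
This bound is trivial when $\eta=1$. There are now two cases.

If $a_m\le\nu_{m-1}/8$, then $\nu_{m-1}^2\le\frac{32}{31}\nu_m^2\le\frac{32}{31}$ and $2a_m^2\le1/31$. Use (\ref{small}) with $\gamma=1/14$ and $j=10$. Cauchy--Schwarz gives $E[\omega_0^5Y]\le C\eta^{7/2}$, which suffices.

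If $a_m>\nu_{m-1}/8$, then $\Gamma_0\ge\nu_{m-1}|x|^2/16$, where $x=(\xi_1,\dots,\xi_m)$. Hence
\[
\omega_0^5\le\big(1+\nu_{m-1}|x|^2/(16\eta)\big)^{-4}\omega''.
\]
The variable $\omega''$ is independent of $x$, and $\|\omega''\|_2\le C\eta^{1/4}$ by (\ref{small}) with $\gamma=1$, $j=2$. Also, $E[Y^2|x]$ is a tame polynomial in $m$ variables. Its square root times the Gaussian density of $x$ is therefore bounded by $C$. Conditional Cauchy--Schwarz now gives
\[
E[\omega_0^5Y]\le C\eta^{1/4}\int_{\mathbb R^m}\Big(1+\frac{\nu_{m-1}|x|^2}{16\eta}\Big)^{-4}dx\le C\eta^{1/4}(\eta/\nu_{m-1})^{m/2}.
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $\sigma_{m-1}=1$ and $\Delta\le1$. Put $a_k=c_2\lambda_k$. Lemma \ref{reg} applies to each $W_t$, with $\nu_j=\sigma_j$. It suffices to bound $Eh(S)-Eh(G)$ for $h\in C_c^\infty(\mathbb R)$ with $|h|\le1$.

\emph{Step 1: dyadic decomposition.} Let $\eta$ run over $\Delta,2\Delta,4\Delta,\dots$, and define
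\[
\hat h_*(s)=(1-\chi(\Delta s))\hat h(s),\qquad \hat h_\eta(s)=(\chi(\eta s)-\chi(2\eta s))\hat h(s).
\]
Then $h=h_*+\sum_\eta h_\eta$ uniformly, and $\hat h_\eta$ is supported in $1/2\le\eta|s|\le2$. The function $h_*$, and every sum of consecutive $h_\eta$, is bounded by $C$. Lemma \ref{reg} gives
\[
|Eh_*(S)|+|Eh_*(G)|\le C\Delta^{m/2}.
\]
By Lemma \ref{interp}, $Eh_\eta(S)-Eh_\eta(G)=\int_0^1I_{\eta,t}(\Pi_t)\,dt$, where
\[
I_{\eta,t}(\Pi)=\int\hat h_\eta(s)\,E\big[e^{isW_t}\Pi(s)\big]\,ds.
\]

Suppose that $\Pi$ takes values in the polynomials of degree at most $C$, and is holomorphic with $\|\Pi(s)\|_2\le A$ on
\[
\Omega_\eta=\{s:\ 1/8\le\eta|s|\le8,\ |\operatorname{Im}s|\le|\operatorname{Re}s|\}.
\]
We claim that
\begin{equation}\label{block}
|I_{\eta,t}(\Pi)|\le CA\,\min(1,\eta)^{m/2}\min(1,\eta/\sigma_m)^{1/4}.
\end{equation}
Indeed, let $\tilde\chi$ be smooth, equal to $1$ on $1/2\le|s|\le2$, and supported in $1/4\le|s|\le4$. Cauchy's estimates bound the first two derivatives of $\Pi$ on the support of $\tilde\chi(\eta\,\cdot)$ by $CA\eta$ and $CA\eta^2$. Hence
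\[
\tilde\chi(\eta s)\Pi(s)=\int e^{isy}P(y)\,dy,\qquad \|P(y)\|_2\le CA\eta^{-1}(1+|y|/\eta)^{-2}.
\]
Then $I_{\eta,t}(\Pi)=\int E[h_\eta(W_t+y)P(y)]\,dy$, and Lemma \ref{reg} proves the claim.

For $\Pi=\Pi_t$ we may take $A=C(\Delta/\eta)^3$. If $m\le5$, the sum of (\ref{block}) over $\eta$ is at most $C\Delta^{m/2}$, and the proof is complete.

\emph{Step 2: the case $m=6$.} By (\ref{block}), the scales $\eta\le64\sigma_6$ and $\eta\ge1/64$ contribute $O(\Delta^3)$. We are left with
\begin{equation}\label{middle}
64\sigma_6<\eta<1/64,
\end{equation}
where a direct summation would lose a logarithm. If such an $\eta$ exists, then $a_6\ge1/2$, while $a_7\le\sigma_6$. So $\Omega$ contains the annulus $2\le|s|\le1/(4\sigma_6)$. On it, $s^{-3}\Pi_t(s)$ is holomorphic and bounded by $C\Delta^3$.

Let $P_t$ now be the constant term of its Laurent series. Cauchy's estimates give $\|P_t\|_2\le C\Delta^3$ and, for $4\le|s|\le1/(8\sigma_6)$,
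\[
\|s^{-3}\Pi_t(s)-P_t\|_2\le C\Delta^3\big(|s|^{-1}+\sigma_6|s|\big).
\]
This smaller annulus contains $\Omega_\eta$. By (\ref{block}),
\begin{equation}\label{e1}
I_{\eta,t}(\Pi_t)=iE[h_\eta'''(W_t)P_t]+O\big(\Delta^3(\eta+\sigma_6/\eta)\big).
\end{equation}

Put $W'=\sum_{k\le6}a_k(\xi_k^2-1)$, so that $\|W_t-W'\|_2=\sigma_6$. For $0\le u\le1$, Lemma \ref{reg} applies to $W'+u(W_t-W')$, with $\nu_5\ge1/2$. Use it with the function $h_\eta^{(4)}$, which is bounded by $C\eta^{-4}$, and the polynomial $(W_t-W')P_t$. Integrating in $u$ gives
\begin{equation}\label{e2}
E[h_\eta'''(W_t)P_t]=E[h_\eta'''(W')P_t]+O(\Delta^3\sigma_6/\eta).
\end{equation}
The errors in (\ref{e1}) and (\ref{e2}) sum to $O(\Delta^3)$ over the range (\ref{middle}). Let $\bar h$ be the sum of the $h_\eta$ over that range, so that $\|\bar h\|_\infty\le C$. It remains to show that
\[
|E[\bar h'''(W')P_t]|\le C\Delta^3.
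\]

The polynomial $E[P_t|\xi_1,\dots,\xi_6]$ has coefficients $O(\Delta^3)$. Its monomials with an odd exponent contribute zero. Weighting by $\xi_k^{2j}$ turns $\xi_k^2$ into a $\chi^2_{1+2j}$ variable, up to a constant factor, and thus adds an independent variable to $W'$. So it is enough to bound $E\bar h'''(W'+y)$ uniformly in $y$.

For $a,a'\ge1/2$, the density of $a\xi_1^2+a'\xi_2^2$ on $(0,\infty)$ is
\[
\frac1{4\pi\sqrt{aa'}}\int_0^{2\pi}\exp\Big(-\frac x2\Big(\frac{\cos^2\phi}{a}+\frac{\sin^2\phi}{a'}\Big)\Big)d\phi.
\]
It is decreasing and at most $1$, so its derivative on $\mathbb R$ is a measure of total mass at most $2$. Up to a shift, $W'$ is a sum of three independent variables of this kind. Hence $|E\bar h'''(W'+y)|\le8\|\bar h\|_\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{smooth}]
We repeat the argument with the Sobolev norms $\|Y\|_{k,p}=\sum_{j\le k}\|\nabla^jY\|_p$. Constants may now depend on $f,\beta,k,p$, and \emph{tame} means that each of these norms is bounded. Products and divergences of tame variables are tame, by H\"older's and Meyer's inequalities \cite[Section 1.5]{Nu}. Hypercontractivity is replaced as follows.

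First, let $Y=\sum_jt_j\phi(X_j)$ with $t_j\in\mathbb C$ and $\phi\in\{g,g'\}$. For $k\ge2$, (\ref{schur}) gives
\[
|\nabla^kY|^2\le\sum_j|t_j|^2r_j\,\phi^{(k)}(X_j)^2.
\]
As $Y$ and $\nabla Y$ are centered, (\ref{pisier}) yields $\|Y\|_{k,p}\le C(\sum|t_j|^2r_j)^{1/2}$. Thus $U_i/u_i$ is tame, and so is $T/\sigma_6$, by (\ref{var}). The functions (\ref{mehler}) have derivatives of polynomial growth, uniformly in $R$. So do $Jg$ and $J^2g$, since $J$ is the one-variable case of (\ref{mehler}). The proof of Lemma \ref{interp} therefore gives $\|\Pi_t(s)\|_{k,p}\le C|s|^3\Delta^3$ on $\Omega$.

Second, Lemma \ref{hess} holds with any power $p\ge4$ in place of $4$. Use (\ref{pisier}) with exponent $p$, then the equivalence of moments of Gaussian vectors \cite[Corollary 3.2]{LT} conditionally on $\xi$, and then Minkowski's inequality in (\ref{nck}).

Third, take $m=6$ and $\Delta\le\eta\le\sigma_6$ in Lemma \ref{reg}, with $W=W_t$, and rescale to $\sigma_6=1$. Step 1 is unchanged. In Step 2, (\ref{pisier}) and the previous paragraph bound $(Y_0-EY_0)/\eta$ in every $L^p$. For tame $P$ we thus obtain the bound $E[\omega_0^5Y]$, with $Y$ bounded in every $L^p$. Step 3 with $Y=1$ gives $E\omega_0^5\le C\eta^{13/4}$. By H\"older's inequality with exponents $26/25$ and $26$, we get, for all $\eta\ge\Delta$,
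\[
|E[h(W_t)P]|\le C\|h\|_\infty\min(1,\eta/\sigma_6)^{25/8}.
\]
Since $25/8>3$, Step 1 of the proof of Theorem \ref{main} now gives $d_{TV}(S,G)\le C(\Delta/\sigma_6)^3\le CL$. The normal approximation follows as in Theorem \ref{normal}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BG} V. Bentkus and F. G\"otze. Optimal rates of convergence in the CLT for quadratic forms. \emph{Ann. Probab.} 24 (1996), 466--490.

\bibitem{BBNP} H. Bierm\'e, A. Bonami, I. Nourdin and G. Peccati. Optimal Berry--Esseen rates on the Wiener space: the barrier of third and fourth cumulants. \emph{ALEA} 9 (2012), 473--500.

\bibitem{BN} J.-C. Breton and I. Nourdin. Error bounds on the non-normal approximation of Hermite power variations of fractional Brownian motion. \emph{Electron. Commun. Probab.} 13 (2008), 482--493.

\bibitem{BM} P. Breuer and P. Major. Central limit theorems for non-linear functionals of Gaussian fields. \emph{J. Multivariate Anal.} 13 (1983), 425--441.

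\bibitem{Ch} S. Chatterjee. Fluctuations of eigenvalues and second order Poincar\'e inequalities. \emph{Probab. Theory Related Fields} 143 (2009), 1--40.

\bibitem{CKM} P. Cheridito, H. Kawaguchi and M. Maejima. Fractional Ornstein--Uhlenbeck processes. \emph{Electron. J. Probab.} 8 (2003), no. 3.

\bibitem{DM} R. L. Dobrushin and P. Major. Non-central limit theorems for non-linear functionals of Gaussian fields. \emph{Z. Wahrsch. Verw. Gebiete} 50 (1979), 27--52.

\bibitem{EV} K. Es-Sebaiy and F. G. Viens. Optimal rates for parameter estimation of stationary Gaussian processes. arXiv:1603.04542 (2016).

\bibitem{KN} S. Kuzgun and D. Nualart. Rate of convergence in the Breuer--Major theorem via chaos expansions. arXiv:1905.04324 (2019).

\bibitem{LT} M. Ledoux and M. Talagrand. \emph{Probability in Banach Spaces}. Springer, 1991.

\bibitem{LP} F. Lust-Piquard. In\'egalit\'es de Khintchine dans $C_p$ $(1<p<\infty)$. \emph{C. R. Acad. Sci. Paris} 303 (1986), 289--292.

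\bibitem{Ma} P. Mansanarez. Edgeworth expansion on sums of Wiener chaos. arXiv:2611.19528 (2026).

\bibitem{MPS} P. Mansanarez, G. Poly and Y. Swan. Edgeworth expansion on Wiener chaos. Preprint (2025).

\bibitem{NV} L. Neufcourt and F. Viens. A third-moment theorem and precise asymptotics for variations of stationary Gaussian sequences. \emph{ALEA} 13 (2016), 239--264.

\bibitem{NNP} I. Nourdin, D. Nualart and G. Peccati. The Breuer--Major theorem in total variation: improved rates under minimal regularity. \emph{Stochastic Process. Appl.} 131 (2021), 1--20.

\bibitem{NPbook} I. Nourdin and G. Peccati. \emph{Normal Approximations with Malliavin Calculus}. Cambridge University Press, 2012.

\bibitem{NP} I. Nourdin and G. Peccati. The optimal fourth moment theorem. \emph{Proc. Amer. Math. Soc.} 143 (2015), 3123--3133.

\bibitem{NR} I. Nourdin and J. Rosi\'nski. Asymptotic independence of multiple Wiener--It\^o integrals and the resulting limit laws. \emph{Ann. Probab.} 42 (2014), 497--526.

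\bibitem{Nu} D. Nualart. \emph{The Malliavin Calculus and Related Topics}, 2nd ed. Springer, 2006.

\bibitem{NZ} D. Nualart and H. Zhou. Total variation estimates in the Breuer--Major theorem. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 57 (2021), 740--777.

\bibitem{Pi} G. Pisier. Probabilistic methods in the geometry of Banach spaces. In \emph{Lecture Notes in Math.} 1206, Springer, 1986, 167--241.

\bibitem{Ta} M. S. Taqqu. Weak convergence to fractional Brownian motion and to the Rosenblatt process. \emph{Z. Wahrsch. Verw. Gebiete} 31 (1975), 287--302.

\bibitem{Tu} C. A. Tudor. Multidimensional Stein method and quantitative asymptotic independence. arXiv:2302.09946 (2023).

\end{thebibliography}

\end{document}
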